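\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[left=3.4cm,right=3.4cm,top=3cm,bottom=2.5cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}\newcommand{\B}{\mathbb{B}}\newcommand{\T}{\mathbb{T}}
\newcommand{\Acal}{\mathscr{A}}\newcommand{\D}{\mathrm{D}}\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\lebe}{\mathrm{L}}\newcommand{\hold}{\mathrm{C}}\newcommand{\ball}{\mathrm{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sym}{sym}\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Curl}{Curl}\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\inc}{inc}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
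\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremA}{Theorem}\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[KMS constants and scaling limits]{Korn-Maxwell-Sobolev constants and scaling limits\\ for general incompatibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how Korn-Maxwell-Sobolev inequalities, and the energies they control, behave under singular scalings. On every convex domain the optimal constant is comparable to an explicit finite dimensional quantity, uniformly in the domain and in the operators. Thin-domain and discrete-to-continuum limits of linear constant coefficient models with convex energies always exist, and are governed by one algebraically computable operator, the limiting incompatibility. No ellipticity or rank condition is needed. We then characterise all continuum limits of periodic spring networks with power-law stiffnesses: they are precisely the objective quadratic energies defined by a graded incompatibility. In particular, the relaxed micromorphic model is such a limit, whereas an energy that couples the strain to its gradient is not.
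\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Korn-Maxwell-Sobolev inequalities and small parameters}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $\Acal$ a linear part map and $\B$ a homogeneous differential operator with constant coefficients. The coercivity of many models in gradient plasticity and generalised continuum mechanics rests on a \emph{Korn-Maxwell-Sobolev inequality}
\begin{equation}\label{KMS}\tag{KMS}
\min_{\Pi\in\mathcal K}\|P-\Pi\|_{\lebe^q(\Omega)}\le K\big(\|\Acal[P]\|_{\lebe^q(\Omega)}+\|\B P\|_{\lebe^p(\Omega)}\big),
\end{equation}
where $\mathcal K$ is a finite dimensional space of polynomials. \textsc{Gmeineder, Lewintan \& Neff} \cite{GLN} proved that, for admissible exponents, \eqref{KMS} holds if and only if $\B$ is $\mathbb C$-elliptic on $\ker\Acal$. Their argument uses compactness and does not quantify $K$.

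The models in question usually contain a small parameter: the thickness of a plate, a characteristic length, or the period of the metamaterial they are meant to describe. This raises three questions.
\begin{itemize}
\item[(i)] How does $K$ depend on the shape of $\Omega$ and on the material parameters?
\item[(ii)] Which model is obtained when the small parameter tends to zero?
\item[(iii)] Which generalised continua, and hence which incompatibilities $\B$, are produced by a periodic microstructure?
\end{itemize}
These have been answered for particular operators and lattices, by arguments adapted to each case; see Section \ref{sec:context}. Here we answer them for general operators on convex domains.

\subsection{Limiting incompatibilities}
The answer to (i) is Theorem \ref{thm:A}. If the correctors $\Pi$ have degree at most $N$, then it suffices to test the inequality with polynomials of degree at most $N+1$. This changes the optimal constant by a factor that depends neither on the convex set $\Omega$ nor on the coefficients of the operators. For instance, the constant in the inequality of \textsc{Lewintan, M\"uller \& Neff} \cite{LMN} on a plate of thickness $\eps$ is of order $\eps^{-3}$.

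For (ii), it is not enough to put $\eps=0$ in the equations defining a model.

\begin{example}\label{ex:plate}
Rescale a plate to unit thickness, put $\D_\eps=(\partial_1,\partial_2,\eps^{-1}\partial_3)$ and let $f=\eps^{-1}\sym\D_\eps v$. Clearing denominators and setting $\eps=0$ gives equations in which $f$ does not appear. The bending energy comes from the differential consequence
\[
\partial_\alpha\partial_\beta v_3+\partial_3f_{\alpha\beta}=\eps(\partial_\alpha f_{\beta3}+\partial_\beta f_{\alpha3}),\qquad \alpha,\beta\in\{1,2\}.
\]
\end{example}

We therefore collect \emph{all} linear differential relations satisfied by $(v,f)$ that are polynomial in $\eps$, and only then set $\eps=0$. The result is a constant coefficient operator $\B_0$, which we call the \emph{limiting incompatibility}. Theorem \ref{thm:B} shows that there is no further obstruction: for convex $W$ the energies $\int_\Omega W(f)\dif x$ converge to
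\begin{equation}\label{eq:E0}
E(v)=\min\Big\{\int_\Omega W(f)\dif x\;\Big|\;\B_0(v,f)=0\ \text{in }\Omega\Big\}.
\end{equation}
The same theorem covers difference operators, and so every periodic spring network, whatever its mechanisms.

Theorem \ref{thm:C} answers (iii). The limits of periodic spring networks with power-law stiffnesses are \emph{exactly} the functionals \eqref{eq:E0} with $W=|\cdot|^2$ that vanish on rigid motions and whose constraint is graded, that is, homogeneous in the sense of Douglis and Nirenberg. General incompatibilities are thus the natural class of effective models for such networks.

\begin{remark}[Scope]
We work on convex domains, without boundary conditions, with exponents larger than one and with convex energy densities. We make no claim about curved shells or geometrically nonlinear models.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:context} reviews earlier work and credits the tools we use. Theorems \ref{thm:A}--\ref{thm:C} are stated and proved in Section \ref{sec:main}. Section \ref{sec:examples} contains explicit constants and limit models.

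\section*{Notation}
From now on $\Omega\subset\R^n$ is non-empty, open, bounded and convex. We write $\|g\|_p=(|\Omega|^{-1}\int_\Omega|g|^p\dif x)^{1/p}$ for the \emph{averaged} norm, and $a\asymp b$ if $a\lesssim b\lesssim a$. Operators are identified with their symbols through $\xi_j\leftrightarrow\partial_j$. A rigid motion is a map $x\mapsto Sx+b$ with $S$ skew-symmetric. For $a\in\R^3$, $\Anti a$ is the matrix of $b\mapsto a\times b$.

Functionals $E_\eps$ converge to $E$ \emph{in the sense of Mosco} in $\lebe^p(\Omega)$ if $E(v)\le\liminf E_\eps(v_\eps)$ whenever $v_\eps\rightharpoonup v$, and if for each $v$ there are $v_\eps\to v$ strongly with $E_\eps(v_\eps)\to E(v)$. This is $\Gamma$-convergence for both the weak and the strong topology.

\section{Models, context and earlier results}\label{sec:context}
\subsection{Constants}
Coercive inequalities for $\mathbb C$-elliptic operators go back to \textsc{Smith} \cite{Smith}. The usual proof, followed in \cite{GLN,LMN}, factorises a high derivative through the given operator and applies the lemma of \textsc{Ne\v cas} \cite{Necas}; see also \cite{GS} for factorisations of one operator through another. For the symmetric gradient, the dependence of the constant on the geometry is well studied, e.g.\ in \cite{KV} for plates and in \cite{Duran} for star-shaped domains.

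Our proof of Theorem \ref{thm:A} keeps the classical scheme. The new observation is that the \emph{best} factorisation is dual to a test on polynomials, so that the scheme loses nothing. The use of John's ellipsoid to obtain uniformity over convex sets follows \textsc{Dekel \& Leviatan} \cite{DL}.

\subsection{Thin structures}
Linear plate and rod theories were justified by asymptotic expansion and by $\Gamma$-convergence in, among others, \cite{CD,ABP}. The closest general result known to us is due to \textsc{Kreisbeck \& Rindler} \cite{KR}. They study thin-film limits under first order constraints of constant rank, subject to further structural assumptions, and also obtain bounds for non-convex densities. We treat convex densities only, but allow operators of any order and rank and all power-law scalings.

\subsection{Lattices and generalised continua}
Trusses with higher gradient limits were constructed in \cite{ASD}; see also \cite{CDEP}. \textsc{Abdoul-Anziz \& Seppecher} \cite{AS} homogenised periodic frames with a specific contrast between extension and bending, and obtained strain gradient models with additional kinematic variables.

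\textsc{Camar-Eddine \& Seppecher} \cite{CS} showed that, if arbitrary sequences of three dimensional microstructures are allowed, then essentially every non-negative objective quadratic functional is a limit. Theorem \ref{thm:C} identifies the much smaller class that is reached by scaling one fixed periodic cell. Its converse part uses the realisation of finite response matrices by springs from \cite{CS,GMO}.

\subsection{Algebraic tools}
The operator $\B_0$ is a flat limit in the sense of commutative algebra \cite[Chpt.~15]{Eisenbud}, and Lemma \ref{lem:lift} is an instance of Macaulay's duality. Related limits of finite dimensional kernels appear in box spline theory \cite{dBR}. These tools are classical. What we add is that they compute the variational limit.

\section{Main results}\label{sec:main}
\subsection{Graded operators}
A matrix $\A(\xi)$ of real polynomials is \emph{graded}, with column weights $t_j$ and row weights $s_i$, if $\A_{ij}$ is homogeneous of degree $s_i-t_j$. The entry is understood to vanish unless $s_i-t_j\in\N_0$. For example, $P\mapsto(\Acal[P],\B P)$ is graded, and so is $(v,P)\mapsto(\D v-P,\Curl P)$.

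Let $\mathcal H_d$ be the space of fields $u$ such that each $u_j$ is a homogeneous polynomial of degree $d-t_j$. We put
\[
\mathcal K_N=\Big\{\Pi\in\bigoplus_{d\le N}\mathcal H_d\;\Big|\;\A\Pi=0\Big\}.
\]
This space is translation invariant and is the sum of its intersections with the $\mathcal H_d$.

By John's theorem there is an open ellipsoid contained in $\Omega$ whose concentric $n$-fold dilation contains $\Omega$. Let $L_1\ge\dots\ge L_n$ be its semi-axes, and use its centre and principal axes as coordinates. For a homogeneous polynomial $g$ of degree $d$ we set
\[
|g|_\Omega^2=\sum_{|\alpha|=d}L^{2\alpha}|\partial^\alpha g|^2,\qquad L^\alpha=L_1^{\alpha_1}\cdots L_n^{\alpha_n},
\]
and for tuples of such polynomials we add the squares.

\subsection{Optimal constants on convex domains}
In this subsection all weights are integers. Let $\T,\A_1,\dots,\A_r$ be graded operators with the same column weights. Suppose that all rows of $\T$ have weight $k$, and that all rows of $\A_i$ have weight $s_i\ge k$. Put $\A=(\A_1,\dots,\A_r)$, fix an integer $N\ge k$, and let
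\begin{equation}\label{eq:exponents}
1<q<\infty,\qquad 1<p_i<\infty,\qquad \frac1{p_i}\le\frac1q+\frac{s_i-k}{n}.
\end{equation}
Let $K\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:general}
\inf_{\Pi\in\mathcal K_N}\|\T(u-\Pi)\|_q\le K\sum_{i=1}^r\|\A_iu\|_{p_i}
\end{equation}
for all distributions $u$ on $\Omega$ with $\A_iu\in\lebe^{p_i}(\Omega)$. Inequality \eqref{KMS} is the case $\T=\mathrm{Id}$, $\A=(\Acal,\B)$. Material parameters are absorbed into the $\A_i$.

\begin{theoremA}[Constants are determined by polynomials]\label{thm:A}
With the convention $0/0=0$, let
\[
\kappa=\max_{d\le N+1}\kappa_d,\qquad
\kappa_d=\sup_{u\in\mathcal H_d}\ \inf_{\Pi\in\mathcal K_N\cap\mathcal H_d}\frac{|\T(u-\Pi)|_\Omega}{|\A u|_\Omega}.
\]
Then $c^{-1}\kappa\le K\le c\,\kappa$. The constant $c$ depends only on $n$, $N$, the weights, the exponents and the numbers of rows and columns. It depends neither on $\Omega$ nor on the coefficients of $\T$ and $\A$.
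\end{theoremA}

Note that $\mathcal K_N\cap\mathcal H_{N+1}=\{0\}$, so there is no corrector in top degree.

We need a uniform version of the Ne\v cas lemma. Fix $\theta\in\hold_c^\infty(\ball_1)$ with $\int\theta=1$. For a distribution $g$ on $\ball_1$, let $Q_mg$ be the unique polynomial of degree at most $m$ with
\[
\langle\partial^\alpha(g-Q_mg),\theta\rangle=0\qquad\text{for }|\alpha|\le m,
\]
and let $Q_m=0$ for $m<0$. Then $\partial^\beta Q_m=Q_{m-|\beta|}\partial^\beta$, and the coefficients of $Q_mg$ are bounded by $c\|g\|_{\lebe^1(\ball_1)}$. We put
\[
[g]_j=\sup\big\{\langle g,\varphi\rangle\;\big|\;\varphi\in\hold^\infty_c(\Omega),\ \|\D^j\varphi\|_{\lebe^{q'}}\le1\big\}.
\]

\begin{lemma}\label{lem:necas}
If $\ball_1\subset\Omega\subset\ball_n$ and $m\ge1$, then $\|g-Q_{m-1}g\|_{q}\le c(n,m,q)\,[\D^mg]_m$ for all $g\in\mathscr D'(\Omega)$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the Bogovski\u{\i} operator associated with $\theta$, see \cite{CM}. For $\varphi\in\hold_c^\infty(\ball_n)$, the field $\mathcal B\varphi$ is smooth and supported in the convex hull of the supports of $\varphi$ and $\theta$. Moreover
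\[
\dv\mathcal B\varphi=\varphi-\theta\int\varphi,\qquad \|\D^{j+1}\mathcal B\varphi\|_{\lebe^{q'}}\le c(n,j,q)\|\D^j\varphi\|_{\lebe^{q'}} .
\]
Since $\Omega$ is convex, $\mathcal B$ preserves compact support in $\Omega$. If $\langle w,\theta\rangle=0$, then $\langle w,\varphi\rangle=-\langle\nabla w,\mathcal B\varphi\rangle$, and so $[w]_j\le c\,[\nabla w]_{j+1}$. Apply this to $w=\partial^\alpha(g-Q_{m-1}g)$ with $|\alpha|=j$, successively for $j=0,\dots,m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The substitution $x=\diag(L)x'$ turns graded operators into graded operators with the same weights. It leaves the averaged norms, and hence $K$, unchanged, and it leaves $\kappa$ unchanged. We may thus assume $\ball_1\subset\Omega\subset\ball_n$ and $L=(1,\dots,1)$. On polynomials of bounded degree, each norm $\|\cdot\|_p$ is then equivalent to the sum of the norms $|\cdot|_\Omega$ of the homogeneous parts, uniformly in $\Omega$.

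For the lower bound, insert $u\in\mathcal H_d$ into \eqref{eq:general}. If $\Pi_d$ is the part of $\Pi\in\mathcal K_N$ in $\mathcal H_d$, then $\Pi_d\in\mathcal K_N$ and $|\T(u-\Pi_d)|_\Omega\le c\|\T(u-\Pi)\|_q$. Hence $\kappa_d\le cK$.

For the upper bound, assume $\kappa<\infty$ and put $Qu=(Q_{N-t_j}u_j)_j$. Since the operators are graded,
\[
\A_iQu=Q_{N-s_i}\A_iu,\qquad \T Qu=Q_{N-k}\T u .
\]
Apply the definition of $\kappa_d$, $d\le N$, to the homogeneous parts of $Qu$. This yields $\Pi\in\mathcal K_N$ with
\begin{equation}\label{eq:low}
\|\T(Qu-\Pi)\|_q\le c\kappa\sum_i\|Q_{N-s_i}\A_iu\|_{p_i}\le c\kappa\sum_i\|\A_iu\|_{p_i}.
\end{equation}

It remains to estimate $\T u-Q_{N-k}\T u$. Let $m=N+1-k$ and consider the linear maps
\[
a(w)=\big(\D^{N+1-s_i}\A_iw\big)_{i\,:\,s_i\le N+1},\qquad b(w)=\D^m\T w,\qquad w\in\mathcal H_{N+1},
\]
whose values are constant tensors. By the definition of $\kappa_{N+1}$ we have $|b(w)|\le c\kappa|a(w)|$. Hence $b=M\circ a$ for a linear map $M$ with $|M|\le c\kappa$.

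For smooth $u$, the tensors $\D^{N+1-s_i}\A_iu(x)$ and $\D^m\T u(x)$ depend only on the $\mathcal H_{N+1}$-part of the Taylor series of $u$ at $x$. We therefore obtain the operator identity
\begin{equation}\label{eq:factor}
\D^m\T u=\sum_{i\,:\,s_i\le N+1}M_i\,\D^{N+1-s_i}\A_iu,\qquad |M_i|\le c\kappa,
\end{equation}
which then holds for all distributions.

Since $m-(N+1-s_i)=s_i-k$, condition \eqref{eq:exponents} and Sobolev's inequality give
\[
\|\D^{N+1-s_i}\varphi\|_{\lebe^{p_i'}}\le c\|\D^m\varphi\|_{\lebe^{q'}}\qquad\text{for }\varphi\in\hold_c^\infty(\ball_n).
\]
Integrating by parts in \eqref{eq:factor}, we find $[\D^m\T u]_m\le c\kappa\sum_i\|\A_iu\|_{p_i}$. Lemma \ref{lem:necas} and \eqref{eq:low} complete the proof.
\end{proof}

The numbers $\kappa_d$ with $d\le N$ are always finite. So Theorem \ref{thm:A} also decides when \eqref{eq:general} holds, including the cases in which only a part $\T u$ of the field is controlled.

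\begin{corollary}\label{cor:power}
\begin{enumerate}
\item $K<\infty$ if and only if $\T u=0$ for all $u\in\mathcal H_{N+1}$ with $\A u=0$.
\item Up to the factor $c$, the constant $K$ is the same for all exponents satisfying \eqref{eq:exponents}.
\item Let $\Omega_\eps=\diag(\eps^{a_1},\dots,\eps^{a_n})\Omega$ with $a_j\in\Z$, and let the coefficients of $\T$ and $\A$ be Laurent polynomials in $\eps$. For small $\eps$, either $K_\eps\equiv0$, or $K_\eps\equiv\infty$, or $K_\eps\asymp\eps^{-\alpha}$ for some $\alpha\in\Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
Only (c) needs an argument. Pulling back to $\Omega$, we may assume $\Omega_\eps=\Omega$. The ranks of $\A$, $\T$ and $(\A,\T)$ on each $\mathcal H_d$ are constant for small $\eps$, so the criterion in (a) does not depend on small $\eps$.

If it holds, $\kappa_d$ is the operator norm of $\pi\T\A^+$. Here $\A^+$ is the Moore--Penrose inverse of $\A|_{\mathcal H_d}$, and $\pi$ is the orthogonal projection onto the complement of $\T(\mathcal K_N\cap\mathcal H_d)$. The entries of this matrix are rational functions of $\eps$, and its norm is comparable to its largest entry.
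\end{proof}

\subsection{Scaling limits}
Let $\A(\xi,\eps)$ be an $l\times m$ matrix with entries in $\R[\xi,\eps,\eps^{-1}]$. We call it a \emph{scaling family} if there are real numbers $\gamma,s_i,t_j$ such that
\begin{equation}\label{eq:scaling}
\A_{ij}(\lambda\xi,\lambda^{-\gamma}\eps)=\lambda^{s_i-t_j}\A_{ij}(\xi,\eps)\qquad\text{for all }\lambda>0 .
\end{equation}
Given $1<p<\infty$, we associate with it a space $\mathcal R_\eps\subset\lebe^p(\Omega;\R^l)$ in one of two ways.
\begin{itemize}
\item \emph{Continuous case.} $\mathcal R_\eps$ consists of all fields $\A(\partial,\eps)u$, $u\in\mathscr D'(\Omega;\R^m)$, that belong to $\lebe^p$.
\item \emph{Discrete case.} Let $h=\eps^M$ for a fixed $M\in\N$, and let $\partial^h_ju=h^{-1}(u(\cdot+he_j)-u)$. Functions on $h\Z^n$ are extended to be constant on the cells $x+[0,h)^n$. Then $\mathcal R_\eps$ consists of the restrictions to $\Omega$ of the fields $\A(\partial^h,\eps)u$ with $u\colon h\Z^n\to\R^m$.
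\end{itemize}
A graded operator on a thin domain, rescaled to fixed size and with rows and columns multiplied by integer powers of $\eps$, is a scaling family with $\gamma=0$. Lattices give $\gamma=1/M$, see Section \ref{sec:networks}.

Let $R=\R[\xi,\eps]$, and consider the modules of row vectors
\[
\mathcal N=\{G\in R^{l}\mid G\A=0\},\qquad \mathcal N_0=\{G(\xi,0)\mid G\in\mathcal N\}\subset\R[\xi]^l .
\]
By \eqref{eq:scaling}, $\mathcal N$ is invariant under $G_i\mapsto\lambda^{s_i}G_i(\lambda\xi,\lambda^{-\gamma}\eps)$. Hence $\mathcal N_0$ is invariant under $G_i\mapsto\lambda^{s_i}G_i(\lambda\xi)$, and contains the corresponding homogeneous components of its elements. By Hilbert's basis theorem, $\mathcal N_0$ is thus generated by the rows of a graded operator $\B_0$ with column weights $s_i$. This is the \emph{limiting incompatibility}. Generators of $\mathcal N$, and so $\B_0$, are found by one syzygy computation.

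\begin{theoremA}[Scaling limits]\label{thm:B}
Let $\A$ be a scaling family. In both the continuous and the discrete case the following hold.
\begin{enumerate}
\item If $y_\eps\in\mathcal R_\eps$ and $y_\eps\rightharpoonup y$ in $\lebe^p$ along a sequence $\eps\to0$, then $\B_0y=0$ in $\Omega$.
\item If $y\in\lebe^p(\Omega;\R^l)$ and $\B_0y=0$ in $\Omega$, then $\dist_{\lebe^p}(y,\mathcal R_\eps)\to0$ as $\eps\to0$.
\item Split the components as $y=(v,f)$. Let $W\ge0$ be convex with $c^{-1}|f|^p-c\le W(f)\le c(1+|f|^p)$. Then
\[
E_\eps(v)=\inf\Big\{\int_\Omega W(f)\dif x\;\Big|\;(v,f)\in\mathcal R_\eps\Big\}
\]
converges in the sense of Mosco in $\lebe^p$ to the functional \eqref{eq:E0}. Here $\inf\emptyset=\min\emptyset=\infty$.
\end{enumerate}
\end{theoremA}

Part (b) is the main point, and we prove it by reduction to polynomials.

\begin{lemma}\label{lem:density}
Let $\B$ be graded. Every $y\in\lebe^p(\Omega)$ with $\B y=0$ in $\Omega$ is the $\lebe^p$-limit of polynomial solutions.
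\end{lemma}
\begin{proof}
Assume $0\in\Omega$, and let $s_i$ be the column weights. For $0<\lambda<1$, the field $y^\lambda_i(x)=\lambda^{s_i}y_i(\lambda x)$ is a solution on $\lambda^{-1}\Omega\supset\overline\Omega$, and $y^\lambda\to y$ in $\lebe^p(\Omega)$ as $\lambda\to1$. After mollifying, we may assume that $y$ is a smooth solution on a convex open neighbourhood of $\overline\Omega$.

By the Ehrenpreis--Malgrange approximation theorem \cite[Thm.~7.6.14]{Hor}, smooth solutions of a constant coefficient system on a convex open set are locally uniform limits of linear combinations of exponential-polynomial solutions. Taking real parts, we may assume that $y$ is entire. Truncate the Taylor series of $y_i$ at degree $d-s_i$. As $\B$ is graded, this gives a polynomial solution, and it converges to $y$ locally uniformly as $d\to\infty$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $y\in\R[x]^l$ satisfy $\B_0y=0$. Then there are $u\in\R[x,\eps,\eps^{-1}]^m$ and $z\in\R[x,\eps]^l$ such that $\A(\partial,\eps)u=y+\eps z$.
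\end{lemma}
\begin{proof}
Multiplying $\A$ by a power of $\eps$ changes neither $\mathcal N$ nor the claim. So let $\A$ have entries in $R$. Let $\mathcal M=R^l\A\subset R^m$ be its row module and $\mathfrak m=(\xi_1,\dots,\xi_n,\eps)$. Define
\[
\phi\colon\mathcal M\to\R,\qquad \phi(G\A)=\big(G(\partial,0)y\big)(0).
\]
This is well defined, because $G\A=0$ implies $G(\xi,0)\in\mathcal N_0$ and so $G(\partial,0)y=0$.

If $d>\deg y$, then $\phi$ vanishes on $\mathfrak m^d\mathcal M$. By the Artin--Rees lemma \cite[Lem.~5.1]{Eisenbud}, there is $d'$ with $\mathcal M\cap\mathfrak m^{d'}R^m\subset\mathfrak m^d\mathcal M$. Thus $\phi$ extends to an $\R$-linear form on $R^m$ that vanishes on $\mathfrak m^{d'}R^m$. Put
\[
u_j=\sum_{\alpha\in\N_0^n,\ \nu\in\N_0}\phi(\xi^\alpha\eps^\nu e_j)\,\frac{x^\alpha}{\alpha!}\,\eps^{-\nu},
\]
which is a finite sum. For every $F\in R^m$, the number $\phi(F)$ is the coefficient of $\eps^0$ in $(F(\partial,\eps)u)(0)$.

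Take for $F$ the $i$-th row of $\A$ multiplied by $\xi^\alpha\eps^\nu$. We find that the coefficient of $\eps^{-\nu}$ in $\partial^\alpha(\A u)_i(0)$ equals $\partial^\alpha y_i(0)$ if $\nu=0$, and vanishes if $\nu>0$. This is the claim.
\end{proof}

To pass to the lattice we use the linear map $U_h$ on polynomials given by
\begin{equation}\label{eq:umbral}
U_hx^\alpha=\prod_{j=1}^nx_j(x_j-h)\cdots\big(x_j-(\alpha_j-1)h\big).
\end{equation}
It satisfies $\partial^h_jU_h=U_h\partial_j$, and it tends to the identity on polynomials of bounded degree as $h\to0$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Ad (a). Let $G\in\mathcal N$ and $\varphi\in\hold_c^\infty(\Omega)$. Denote by $G_\eps$ the operator $G(\partial,\eps)$ or $G(\partial^h,\eps)$, according to the case. For small $\eps$, the fields $G_\eps^*\varphi$ are supported in a fixed compact subset of $\Omega$, and they converge uniformly to $G(\partial,0)^*\varphi$. Since $G\A=0$, we have $\int_\Omega y_\eps\cdot G_\eps^*\varphi\dif x=0$. In the limit, $G(\partial,0)y=0$.

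Ad (b). By Lemma \ref{lem:density} we may assume that $y$ is a polynomial. Let $u$ and $z$ be as in Lemma \ref{lem:lift}. In the continuous case, $y+\eps z\in\mathcal R_\eps$. In the discrete case,
\[
\A(\partial^h,\eps)U_hu=U_h(y+\eps z),
\]
so the piecewise constant interpolant of $U_h(y+\eps z)$ lies in $\mathcal R_\eps$. In both cases these fields converge to $y$ uniformly on $\Omega$.

Ad (c). The minimum in \eqref{eq:E0} is attained when it is finite, by the direct method. Let $v_\eps\rightharpoonup v$ with $E_\eps(v_\eps)$ bounded, and choose almost optimal $f_\eps$. A subsequence converges weakly to some $f$. By (a), $\B_0(v,f)=0$, and the convexity of $W$ gives the lower bound.

Conversely, let $E(v)<\infty$ and let $f$ be optimal. By (b) there are $(v_\eps,f_\eps)\in\mathcal R_\eps$ converging strongly to $(v,f)$. Then $\limsup E_\eps(v_\eps)\le\lim\int_\Omega W(f_\eps)\dif x=E(v)$.
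\end{proof}

\begin{remark}
For $p=2$, Mosco convergence implies that almost minimisers of $E_\eps(v)+\|v-g\|_2^2$ converge strongly for each $g\in\lebe^2$. In the continuous case with $\gamma=0$, Theorem \ref{thm:A} moreover tells us for which scalings the energy controls $v$ modulo $\mathcal K_N$ uniformly in $\eps$. No such coercivity is assumed in Theorem \ref{thm:B}, and for lattices with mechanisms it fails.
\end{remark}

\subsection{The continuum limits of periodic spring networks}\label{sec:networks}
A \emph{periodic spring network} consists of finitely many labelled nodes $z_1,\dots,z_m\in\R^n$, repeated $\Z^n$-periodically, and finitely many bars per period. A bar $b$ joins two different points $z_i+\mu$ and $z_j+\nu$, where after a translation $\mu,\nu\in\N_0^n$. It has a unit direction $e_b$, a stiffness factor $k_b>0$ and an exponent $s_b\in\mathbb Q$. Bars may cross without interacting.

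At period $h$, let $u_i(x)\in\R^n$ be the displacement of the node $x+hz_i$, where $x\in h\Z^n$. The scaled elongations and the energy are
\begin{gather*}
f_b(x)=\sqrt{k_b}\,h^{-s_b}\,e_b\cdot\big(u_j(x+h\nu)-u_i(x+h\mu)\big),\\
E_h(v)=\inf\Big\{\int_\Omega\sum_b|f_b|^2\dif x\;\Big|\;u_1=v\text{ in }\Omega\Big\}.
\end{gather*}
Thus one node per cell is observed and all others are relaxed. Classical elasticity corresponds to $s_b=1$. Larger exponents describe stiffer bars and smaller exponents softer ones.

\begin{theoremA}[Characterisation of the limits of spring networks]\label{thm:C}
Let $n\in\{2,3\}$. For every periodic spring network, $E_h$ has a Mosco limit in $\lebe^2(\Omega;\R^n)$ as $h\to0$. For a functional $E$ on $\lebe^2(\Omega;\R^n)$, the following are equivalent.
\begin{enumerate}
\item $E$ is the limit of a periodic spring network.
\item There is a graded operator $\B$ with integer weights, acting on pairs $(v,f)$ with values in $\R^n\times\R^l$, such that $v$ has weight $0$, $\B(\varrho,0)=0$ for all rigid motions $\varrho$, and
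\[
E(v)=\min\Big\{\int_\Omega|f|^2\dif x\;\Big|\;\B(v,f)=0\text{ in }\Omega\Big\}.
\]
\end{enumerate}
The existence of the limit and the implication {\rm(a)}$\Rightarrow${\rm(b)} hold in every dimension.
\end{theoremA}

The converse direction uses the following result on \emph{finite} networks. It is the rank one case of the characterisation of static response matrices.

\begin{lemma}[{\cite{CS} for $n=3$, \cite{GMO} for $n=2$}]\label{lem:GMO}
Let $n\in\{2,3\}$. Let $a$ be a linear form in the displacements of finitely many distinct points of $\R^n$, and suppose that $a$ vanishes on rigid motions. Then there is a finite spring network, having these points as terminals, whose energy equals $a^2$ after minimisation over its other nodes.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first prove the existence of the limit and (a)$\Rightarrow$(b). Choose $M\in\N$ with $Ms_b\in\Z$ for all $b$, and write $h=\eps^M$. Translation by $he_j$ equals $1+h\partial_j^h$. Hence $(u_1,f)=\A(\partial^h,\eps)u$, where the row of the bar $b$ is $\eps^{-Ms_b}$ times a polynomial in $\eps^M\xi$. This is a scaling family with $\gamma=1/M$ and $t_j=0$. The weight of $v=u_1$ is $0$, and the weight of $f_b$ is $s_b$.

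By Theorem \ref{thm:B}, $E_h$ converges to \eqref{eq:E0} with $W=|\cdot|^2$. For a rigid motion $\varrho$, the displacements $u_i(x)=\varrho(x+hz_i)$ give $f=0$ and $u_1\to\varrho$. Therefore $\B_0(\varrho,0)=0$.

Each row of $\B_0$ only involves components whose weights are congruent modulo $\Z$. The components $f_b$ with $s_b\notin\Z$ are thus decoupled from $v$ and from the other components, and they vanish at the minimum. Deleting them gives (b).

We turn to (b)$\Rightarrow$(a). Let $s_i$ be the weight of $f_i$, and let $d_r$ be the weight of the row $\B_r$. Take a main node at the origin, with displacement $v$, and auxiliary nodes at $\frac{i}{l+1}e_1$, with displacements $w_i$, for $i=1,\dots,l$. Join each auxiliary node to the main node by a bar with factor $1$ and exponent $s_i$. Its scaled elongation is
\[
g_i=h^{-s_i}\zeta_i,\qquad \zeta_i=e_1\cdot(w_i-v).
\]
The lattice functions $g_i$ can be prescribed freely and independently of $v$, and $\zeta_i=0$ for rigid motions.

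As $\B$ is graded,
\[
\B_r(\partial^h)(v,g)=h^{-d_r}\,\B_r(h\partial^h)(v,\zeta)=h^{-d_r}a_r .
\]
Here $a_r$ is a linear form in the displacements of finitely many nodes near the given cell, and its coefficients do not depend on $h$. On affine functions, difference quotients and derivatives agree. So the hypothesis $\B(\varrho,0)=0$ shows that $a_r$ vanishes on rigid motions.

Attach to every cell a copy of the network provided by Lemma \ref{lem:GMO} for $a_r$, and give all its bars the exponent $d_r+1$. Do this for each $r$. Minimising over the new nodes, cell by cell, we obtain
\[
E_h(v)=\inf\int_\Omega\Big(|g|^2+h^{-2}\big|\B(\partial^h)(v,g)\big|^2\Big)\dif x ,
\]
where the infimum runs over all lattice functions $g$ and all lattice extensions of $v$.

If $v_h\rightharpoonup v$ with bounded energy, then along a subsequence almost optimal $g_h$ converge weakly to some $f$, and $\B(\partial^h)(v_h,g_h)\to0$ in $\lebe^2$. Testing as in the proof of Theorem \ref{thm:B}(a) gives $\B(v,f)=0$. Hence $E(v)\le\liminf E_h(v_h)$.

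If $(v,f)$ is a polynomial solution of $\B(v,f)=0$, then $(v_h,g_h)=U_h(v,f)$ satisfies $\B(\partial^h)(v_h,g_h)=0$ exactly, and it converges uniformly to $(v,f)$. Lemma \ref{lem:density} and a diagonal argument now give a recovery sequence for every $v$ with $E(v)<\infty$.
\end{proof}

The grading is a real restriction.

\begin{corollary}[No chirality in the limit]\label{cor:parity}
Let $\Omega=-\Omega$. The limit of any periodic spring network satisfies $E(v(-\,\cdot))=E(v)$, even if its cell has no symmetry.
\end{corollary}
\begin{proof}
If $\B(v,f)=0$, then $v(-x)$ and $(-1)^{s_i}f_i(-x)$ form a solution with the same energy.
\end{proof}

Writing $e=\sym\D v$, it follows that $\int_\Omega(|e|^2+|\D e|^2+e_{22}\,\partial_1e_{11})\dif x$ is not the limit of any such network, although it is non-negative and objective. This is consistent with \cite{ASB}, where couplings between strain and strain gradient are produced by letting the cell geometry vary with the period.

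\section{Examples: Constants and limit models}\label{sec:examples}
The operators in Sections \ref{sec:tracefree} and \ref{sec:LMN} are equivariant under rotations, so we may compute in the principal axes of $\Omega$.

\subsection{The trace-free Korn inequality}\label{sec:tracefree}
Let $n\ge3$, $\T=\D$, $\A=\dev\sym\D$ and $N=2$. Then $\mathcal K_2$ consists of the conformal Killing fields. We claim that, for every convex $\Omega$,
\begin{equation}\label{eq:conformal}
K\asymp\frac{L_1^2}{\min\{L_3^2,\;L_2L_n\}} .
\end{equation}
On a plate of thickness $\eps$, the constant is thus of order $\eps^{-2}$ if $n=3$, but of order $\eps^{-1}$ if $n\ge4$.

Write $e=\sym\D u=H+\sigma\,\mathrm{Id}$ with $H$ trace-free, and normalise $|H|_\Omega=1$. We use
\begin{gather}
\partial_k\partial_ju_i=\partial_ke_{ij}+\partial_je_{ik}-\partial_ie_{jk},\label{eq:second}\\
\partial_j\partial_le_{ik}+\partial_i\partial_ke_{jl}=\partial_j\partial_ke_{il}+\partial_i\partial_le_{jk}.\label{eq:SV}
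\end{gather}
Clearly $\kappa_1\lesssim1$. For quadratic $u$, we subtract a conformal Killing field to arrange $\sigma=0$. Then \eqref{eq:second} gives $\kappa_2\lesssim L_1/L_n$.

For cubic $u$ we have $|\partial_k\partial_lH|\le(L_kL_l)^{-1}$. Identity \eqref{eq:SV} with $k=i$, $l=j$, $i\neq j$ bounds $\partial_i^2\sigma+\partial_j^2\sigma$. Combining three such bounds yields $|\partial_i^2\sigma|\lesssim L_{\max\{i,3\}}^{-2}$. For $i<k$, we use \eqref{eq:SV} with $l=j$ the least index outside $\{i,k\}$. This gives
\[
|\partial_1\partial_2\sigma|\lesssim L_3^{-2},\qquad
|\partial_1\partial_k\sigma|\lesssim(L_2L_k)^{-1}\ \ (k\ge3),\qquad
|\partial_i\partial_k\sigma|\lesssim(L_iL_k)^{-1}\ \ (i\ge2).
\]
Differentiating \eqref{eq:second}, we get $\kappa_3\lesssim L_1/L_n+\max_{l,m}L_1L_l|\partial_l\partial_m\sigma|$. This proves the upper bound in \eqref{eq:conformal}.

For the lower bound we use two cubic fields, both with $|\D u|_\Omega\gtrsim L_1^2$. First, let $x''=(x_3,\dots,x_n)$, $\sigma=x_1^2-x_2^2$ and
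\begin{equation}\label{eq:cubic}
u_1+\mathrm iu_2=\tfrac13(x_1+\mathrm ix_2)^3-|x''|^2(x_1-\mathrm ix_2),\qquad u''=\sigma x'' .
\end{equation}
Then $H=|x''|^2\diag(-1,1,0,\dots,0)$, and so $|H|_\Omega\asymp L_3^2$. Second, let $y=(x_2,\dots,x_{n-1})$ and
\[
u_1+\mathrm iu_n=-\tfrac{\mathrm i}6(x_1+\mathrm ix_n)^3+\tfrac12|y|^2(x_n-\mathrm ix_1),\qquad u_j=x_1x_nx_j\quad(1<j<n).
\]
The only non-zero entries of $H$ are $H_{1j}=H_{j1}=x_jx_n$ for $1<j<n$. Hence $|H|_\Omega\asymp L_2L_n$.

\subsection{Conformally invariant dislocation energies}\label{sec:LMN}
Let $n=3$, and let $\ell>0$ be a characteristic length. Consider the inequality from \cite{LMN},
\[
\min_{\Pi\in\mathcal K_2}\|P-\Pi\|_q\le K\big(\|\sym P\|_q+\ell\,\|\dev\sym\Curl P\|_p\big),
\]
with $1<p,q<\infty$ and $\frac1p\le\frac1q+\frac13$. Uniformly in $\Omega$ and $\ell$, its optimal constant is
\[
K\asymp\Big(\frac{L_1}{L_3}\Big)^3\Big(1+\frac{L_3}{\ell}\Big).
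\]

To see this, let $P=S+\Anti a$ be homogeneous of degree at most three, with $S$ symmetric. Nye's formula gives
\[
\dev\sym\D a=\dev\sym\Curl S-\dev\sym\Curl P .
\]
We have $|\Curl S|_\Omega\lesssim|S|_\Omega/L_3$, and $|b|_\Omega\lesssim L_1|\D b|_\Omega$ for homogeneous $b$ of positive degree. So the upper bound follows from \eqref{eq:conformal}.

For the lower bound, let $a$ be the field \eqref{eq:cubic}. The choice $S=0$ gives the term $L_1^3/(\ell L_3^2)$. The choice $S=\frac13x_3^3(e_1\otimes e_2+e_2\otimes e_1)$ makes $\dev\sym\Curl P$ vanish, and gives the term $L_1^3/L_3^3$.

\subsection{A holomorphic plate theory}
Let $\Omega=\omega\times(-\frac12,\frac12)$ with $\omega\subset\R^2$ convex, and let $\D_\eps$ be as in Example \ref{ex:plate}. By \eqref{eq:conformal}, the natural scaling of the trace-free strain is $f=\eps^{-2}\dev\sym\D_\eps v$. We identify the limit of $\int_\Omega|f|^2\dif x$.

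Denote by $f^\circ$ the trace-free part of the upper left $2\times2$ block of $f$. Put $\eps=0$ in the definition of $f$ and in the rescaled identities \eqref{eq:second} and \eqref{eq:SV}. We find that $\B_0(v,f)=0$ implies:
\begin{itemize}
\item $v$ does not depend on $x_3$, and $w=v_1+\mathrm iv_2$ is holomorphic;
\item the Hessian of $v_3$ is a multiple of the identity, so $v_3\in\mathrm{span}\{1,x_1,x_2,x_1^2+x_2^2\}$;
\item $\partial_3^2f^\circ=-\D^2\sigma$, where $\sigma=\operatorname{Re}w'$ and $\D^2$ is the Hessian in $(x_1,x_2)$.
\end{itemize}
The squared $\lebe^2(-\frac12,\frac12)$-distance of $\frac12x_3^2$ from the affine functions is $\frac1{720}$, and $|\D^2\sigma|^2=2|w'''|^2$. This gives the lower bound in
\[
E(v)=\frac1{360}\int_\omega|w'''|^2\dif x_1\dif x_2 ,
\]
with $E(v)=\infty$ unless $v$ satisfies the first two conditions.

For polynomial $w$, this value is attained by the fields with in-plane part $w-\frac{\eps^2}2(x_3^2-\frac1{12})\nabla\sigma$ and third component $\eps x_3\sigma$. The admissible $v_3$ are limits of conformal Killing fields, which cost no energy. The general case follows by density.

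\subsection{The relaxed micromorphic model}
Let $n=3$, and consider the model of \cite{Neff} without rotational coupling,
\[
E(v)=\min_{P\in\lebe^2}\int_\Omega|f|^2\dif x,\qquad
f=\big(\mathbb C_{\mathrm e}^{1/2}\sym(\D v-P),\ \mathbb C_{\mathrm m}^{1/2}\sym P,\ \mathbb L^{1/2}\Curl P\big).
\]
Here $\mathbb C_{\mathrm e}$ and $\mathbb C_{\mathrm m}$ are positive definite on symmetric matrices. The tensor $\mathbb L\ge0$ is such that $(\sym,\mathbb L^{1/2}\Curl)$ satisfies \eqref{KMS}; this includes the curvature term $|\dev\sym\Curl P|^2$.

The map $(v,P)\mapsto(v,f)$ is graded, with weights $0$ and $1$ for $v$ and $P$. View it as a scaling family that does not depend on $\eps$. By Theorem \ref{thm:B}, the $\lebe^2$-kernel of $\B_0$ is the closure of its range. By Theorem \ref{thm:A}, $f$ controls $P$ in $\lebe^2$ up to correctors that do not affect $f$. So the range is closed, and $E$ has the form in Theorem \ref{thm:C}(b). A rigid motion $v$ together with $P=\D v$ gives $f=0$.

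Consequently, \emph{the relaxed micromorphic model is the Mosco limit of a periodic spring network}, for every such choice of the material tensors. The same reasoning applies to $f=(\sym\D v-P,\,P,\,\inc P)$ with symmetric $P$, and thus realises Kr\"oner's incompatibility as well.

\begin{thebibliography}{99}
\bibitem{AS} Abdoul-Anziz, H.; Seppecher, P.: \emph{Strain gradient and generalized continua obtained by homogenizing frame lattices.} Math. Mech. Complex Syst. \textbf{6} (2018), 213--250.
\bibitem{ASB} Abdoul-Anziz, H.; Seppecher, P.; Bellis, C.: \emph{Homogenization of frame lattices leading to second gradient models coupling classical strain and strain-gradient terms.} Math. Mech. Solids \textbf{24} (2019), 3976--3999.
\bibitem{ASD} Alibert, J.-J.; Seppecher, P.; dell'Isola, F.: \emph{Truss modular beams with deformation energy depending on higher displacement gradients.} Math. Mech. Solids \textbf{8} (2003), 51--73.
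\bibitem{ABP} Anzellotti, G.; Baldo, S.; Percivale, D.: \emph{Dimension reduction in variational problems, asymptotic development in $\Gamma$-convergence and thin structures in elasticity.} Asymptotic Anal. \textbf{9} (1994), 61--100.
\bibitem{dBR} de Boor, C.; Ron, A.: \emph{On polynomial ideals of finite codimension with applications to box spline theory.} J. Math. Anal. Appl. \textbf{158} (1991), 168--193.
\bibitem{CS} Camar-Eddine, M.; Seppecher, P.: \emph{Determination of the closure of the set of elasticity functionals.} Arch. Ration. Mech. Anal. \textbf{170} (2003), 211--245.
\bibitem{CDEP} Carcaterra, A.; dell'Isola, F.; Esposito, R.; Pulvirenti, M.: \emph{Macroscopic description of microscopically strongly inhomogenous systems: a mathematical basis for the synthesis of higher gradients metamaterials.} Arch. Ration. Mech. Anal. \textbf{218} (2015), 1239--1262.
\bibitem{CD} Ciarlet, P.G.; Destuynder, P.: \emph{A justification of the two-dimensional linear plate model.} J. M\'ecanique \textbf{18} (1979), 315--344.
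\bibitem{CM} Costabel, M.; McIntosh, A.: \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains.} Math. Z. \textbf{265} (2010), 297--320.
\bibitem{DL} Dekel, S.; Leviatan, D.: \emph{The Bramble--Hilbert lemma for convex domains.} SIAM J. Math. Anal. \textbf{35} (2004), 1203--1212.
\bibitem{Duran} Dur\'an, R.G.: \emph{An elementary proof of the continuity from $L^2_0(\Omega)$ to $H^1_0(\Omega)^n$ of Bogovskii's right inverse of the divergence.} Rev. Un. Mat. Argentina \textbf{53} (2012), 59--78.
\bibitem{Eisenbud} Eisenbud, D.: Commutative Algebra with a View Toward Algebraic Geometry. Springer, 1995.
\bibitem{GLN} Gmeineder, F.; Lewintan, P.; Neff, P.: \emph{Korn-Maxwell-Sobolev inequalities for general incompatibilities.} Math. Models Methods Appl. Sci. \textbf{34} (2024), doi:10.1142/S0218202524500088.
\bibitem{GS} Gmeineder, F.; Schiffer, S.: \emph{Natural annihilators and operators of constant rank over $\mathbb C$.} Preprint, 2022.
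\bibitem{GMO} Guevara Vasquez, F.; Milton, G.W.; Onofrei, D.: \emph{Complete characterization and synthesis of the response function of elastodynamic networks.} J. Elasticity \textbf{102} (2011), 31--54.
\bibitem{Hor} H\"ormander, L.: An Introduction to Complex Analysis in Several Variables. Third edition, North-Holland, 1990.
\bibitem{KV} Kohn, R.V.; Vogelius, M.: \emph{A new model for thin plates with rapidly varying thickness. II: A convergence proof.} Quart. Appl. Math. \textbf{43} (1985), 1--22.
\bibitem{KR} Kreisbeck, C.; Rindler, F.: \emph{Thin-film limits of functionals on $\mathcal A$-free vector fields.} Indiana Univ. Math. J. \textbf{64} (2015), 1383--1423.
\bibitem{LMN} Lewintan, P.; M\"uller, S.; Neff, P.: \emph{Korn inequalities for incompatible tensor fields in three space dimensions with conformally invariant dislocation energy.} Calc. Var. PDE \textbf{60} (2021), 150.
\bibitem{Necas} Ne\v cas, J.: \emph{Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives.} In: \'Equations aux D\'eriv\'ees Partielles, Presses de l'Universit\'e de Montr\'eal, 1966, 102--128.
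\bibitem{Neff} Neff, P.; Ghiba, I.-D.; Madeo, A.; Placidi, L.; Rosi, G.: \emph{A unifying perspective: the relaxed linear micromorphic continuum.} Contin. Mech. Thermodyn. \textbf{26} (2014), 639--681.
\bibitem{Smith} Smith, K.T.: \emph{Formulas to represent functions by their derivatives.} Math. Ann. \textbf{188} (1970), 53--77.
\end{thebibliography}
\end{document}
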